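\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, natbib}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\MV}{\hat\Sigma_{\mathrm{MV}}}
\newcommand{\LS}{\hat\Sigma_{\mathrm{LS}}}
\newcommand{\toD}{\overset{\mathcal D}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem*{condS}{Condition S}
\newtheorem*{condI}{Condition I}

\begin{document}

\title{Regularized Fingerprinting with an Estimated Weight Matrix:
  Short Proofs and a Counterexample on the Efficiency in Scaling
  Factor Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Regularized fingerprinting estimates the scaling factors of climate
  signals by total least squares, after weighting the data by the
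  inverse of a shrinkage estimate of the error covariance matrix. Li,
  Chen, Yan and Zhang derived a normal limit for this estimator and
  stated that minimum variance nonlinear shrinkage never gives a larger
  total asymptotic variance than linear shrinkage. We obtain the normal
  limit from one exact linear identity and one Gaussian conditioning,
  with no Taylor expansion, preliminary consistency result or central
  limit theorem. The argument also yields a necessary and sufficient
  condition for the limit to hold. The efficiency statement cannot be
  proved at full strength, because it is false. We give a
  counterexample with Gaussian data, a bounded spectrum, isotropic
  fingerprints and any prescribed signal strength. For isotropic
  fingerprints, we prove the statement by completing a square, in the
  matrix order and against general competitors, once the signal exceeds
  an explicit threshold.
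\end{abstract}

\section{Introduction}
\label{sec:intro}

Detection and attribution studies regress an observed climate variable
on simulated responses to external forcings, called fingerprints. The
fingerprints carry simulation noise, so the regression coefficients, or
scaling factors, are estimated by generalized total least squares (GTLS)
rather than generalized least squares (GLS) \citep{AS03}. Both methods
need the error covariance matrix $\Sigma$, which must be estimated from
a number of control runs comparable to its dimension. The usual choice
\citep{RPT13} is the linear shrinkage estimator $\LS$ of \citet{LW04}.

\citet{LCYZ} proposed instead the minimum variance estimator $\MV$ of
\citet{LW17, LW20}. Their Theorem~1 reduces two GLS loss functions to
the minimum variance loss. Their Theorem~2 gives a normal limit for the
GTLS estimator, with covariance matrix $\Xi(\hat\Sigma)$. Their
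Theorem~3, the main efficiency result, asserts that
\begin{equation}\label{eq:claim}
  \Tr \Xi(\MV) \le \Tr \Xi(\LS).
\end{equation}
All such references are to the arXiv version of December 2020.

Their proof of the normal limit takes consistency from the eigenvector
analysis of \citet{G81}. It then expands the score, computes its
variance, applies a central limit theorem and shows that the Hessian
converges. \citet{KT16} also expand an estimating function, for
unweighted data with non-Gaussian errors. \citet{LL25, LL26a, LL26b}
obtain limits of the same form for ridge, polynomial and spiked weights,
the last by way of a closed form for the estimator and a stochastic
expansion of the cross-product matrix. These three papers select the
weight by minimizing an estimate of $\Tr\Xi$. For~\eqref{eq:claim} we
know only the argument that \citet{LCYZ} themselves describe as a
sketch. It shows that $\MV$ minimizes one term of $\Tr\Xi$ and that the
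other term is small for large ensembles. The sign of a difference does
not follow, since the gain in the first term may be smaller still.

This paper makes two contributions. The first is a short proof of the
limit theorem, under a condition that we show to be necessary
(Theorem~\ref{thm:normal}). It starts from the eigenvector form of total
least squares \citep{GV80, G81} and splits the data into the residual
and an independent estimate of the fingerprints. The splitting is
classical in instrumental variable and measurement error models
\citep{AR49, F87, M03}. We use it to make the score exactly Gaussian
after conditioning. The second contribution is to
settle~\eqref{eq:claim}. It is false as stated
(Theorem~\ref{thm:counter}), and it is true for isotropic fingerprints
above an explicit signal threshold (Theorem~\ref{thm:compare}).

Section~\ref{sec:rf} fixes the model. Section~\ref{sec:weight} treats
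GLS and then GTLS, Section~\ref{sec:counter} presents the
counterexample, and Section~\ref{sec:disc} is a discussion. The
Supplementary Materials contain all proofs, none of which uses a result
of \citet{LCYZ}.

\section{Regularized Fingerprinting}
\label{sec:rf}

The model is
\[
  Y = X\beta_0 + \epsilon, \qquad
  \tilde X = X + (\nu_1, \ldots, \nu_p),
\]
where $X$ is the unobserved $N\times p$ matrix of fingerprints, $p$ is
fixed, and each error vector has the positive definite covariance matrix
$\Sigma$. A fingerprint averaged over $n_i$ runs is brought to this form
by multiplying it by $\sqrt{n_i}$ and dividing its scaling factor by
$\sqrt{n_i}$.

Control runs $Z_1,\ldots,Z_n$ give the sample covariance matrix
$S = n^{-1}\sum_j Z_jZ_j^\top$, a positive definite estimator
$\hat\Sigma$, and the weight $W = \hat\Sigma^{-1}$. When $X$ is
observed, the GLS estimator has covariance matrix
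\[
  \mathbb V = (X^\top WX)^{-1}X^\top W\Sigma WX(X^\top WX)^{-1}.
\]
Otherwise one uses the GTLS estimator
\begin{equation}\label{eq:gtls}
  \hat\beta = \arg\min_\beta
  \frac{(Y-\tilde X\beta)^\top W(Y-\tilde X\beta)}{1+\beta^\top\beta}.
\end{equation}

We write $\tr = N^{-1}\Tr$ for $N\times N$ matrices, $\|\cdot\|$ for the
spectral norm and $\preceq$ for the Loewner order, and we set
\[
  s = 1+\beta_0^\top\beta_0, \qquad G = I_p+\beta_0\beta_0^\top.
\]
Limits are taken as $N,n\to\infty$ with $N/n\to c>0$. Unless marked
otherwise, they are in probability and their values are nonrandom.

The linear shrinkage estimator is
\begin{equation}\label{eq:ls}
  \LS = (1-\hat\alpha)S+\hat\alpha(\tr S)I, \qquad
  \hat\alpha = \min\left\{1,\
  \frac{n^{-2}\sum_j\tr\{(Z_jZ_j^\top-S)^2\}}{\tr(S^2)-(\tr S)^2}\right\}.
\end{equation}

\section{Weight Matrix Comparison}
\label{sec:weight}

\subsection{GLS}

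Nonlinear shrinkage is studied in the following setting.

\begin{condS}
  The $Z_j$ are independent $\mathcal N(0,\Sigma)$ vectors. The matrix
  $\Sigma$ is nonrandom, its eigenvalues lie in a fixed interval
  $[t_-,t_+]\subset(0,\infty)$, and their empirical distribution
  converges weakly to $H$.
\end{condS}

Two published results describe $S$ under Condition~S. First, the
empirical distribution of its eigenvalues converges almost surely to a
law $F$ whose Stieltjes transform satisfies
\begin{equation}\label{eq:mp}
  m(z) = \int\frac{dH(t)}{t\{1-c-czm(z)\}-z}, \qquad \operatorname{Im}z>0,
\end{equation}
and extends continuously to $\mathbb R\setminus\{0\}$ \citep{S95, SC95}.
Second, there is a function $\delta$ with values in $[t_-,t_+]$ such
that
\begin{equation}\label{eq:lp}
  \tr\{\varphi(S)\Sigma\}\to\int\varphi\,\delta\,dF
\end{equation}
for all bounded continuous $\varphi$. For $c\ne1$, the function $\delta$
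is continuous on the support of $F$ and is given at its positive points
by
\begin{equation}\label{eq:delta}
  \delta(\lambda) = \lambda/|1-c-c\lambda m(\lambda)|^2.
\end{equation}
This is Theorem~1.4 in the arXiv version of \citet{LP11}. The bounds on
$\delta$ come from $t_-I\preceq\Sigma\preceq t_+I$.

Call $\hat\Sigma$ \emph{regular}, with limiting weight $w$, if
$\|W\|=O_p(1)$ and $\tr[\{W-w(S)\}^2]\to0$ for a bounded, continuous,
positive function $w$ on $[0,\infty)$. For a rotation invariant
estimator, the last requirement says that the eigenvalues of $W$ follow
the curve $w$ in mean square. The estimator $\LS$ is regular
(Section~\ref{app:gls}).

The GLS argument of \citet[Section~B.1]{LCYZ} treats the entries of $X$
as independent and identically distributed. We state what is needed from
this as a hypothesis.

\begin{condI}
  There is a positive definite matrix $Q$ such that
  $X^\top CX/N-(\tr C)Q\to0$ for every symmetric $C$ that is a function
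  of the control runs and has $\|C\|=O_p(1)$.
\end{condI}

This isotropy holds if $X$ is independent of the control runs and has
independent, identically distributed, centered rows with covariance $Q$
and finite fourth moments. Indeed, given $C$, each entry of the
difference then has mean zero and variance $O(\|C\|^2/N)$.

For a limiting weight $w$, define
\[
  \bar w = \frac{w}{\int w\,dF}, \quad
  L(w) = \int\bar w^2\delta\,dF, \quad
  L_* = \Big(\int\frac{dF}{\delta}\Big)^{-1}, \quad
  \eta(w)^2 = \int\Big(\bar w-\frac{L_*}{\delta}\Big)^2\delta\,dF .
\]

\begin{proposition}\label{prop:gls}
  Under Condition~S, the minimum variance loss of a regular estimator
  satisfies
  \begin{equation}\label{eq:square}
    \tr(W\Sigma W)/(\tr W)^2 \to L(w) = L_*+\eta(w)^2 .
  \end{equation}
  If Condition~I also holds, then $N\mathbb V\to L(w)Q^{-1}$.
\end{proposition}

The proof is in Section~\ref{app:gls}. The trace and the determinant of
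$L(w)Q^{-1}$ both increase with $L(w)$, which is Theorem~1 of
\citet{LCYZ}. By~\eqref{eq:square}, the loss attains its lower bound
$L_*$ exactly when $w\propto1/\delta$ almost everywhere with respect to
$F$, as found by \citet{LW17}.

We write $\MV$ for \emph{any} regular estimator that attains $L_*$. For
$c\ne1$ the oracle estimator $\delta(S)$ is one, and the kernel
estimator of \citet{LW20} is its data-driven version. Minimality of the
limiting loss is also the only property of $\MV$ that \citet{LCYZ}
invoke for~\eqref{eq:claim}.

\subsection{GTLS}

The limit theorem needs neither Condition~S nor Condition~I. Its
assumptions are those of \citet{LCYZ}, in the same order. Let
$\mathcal F$ be the $\sigma$-field generated by $X$ and the control
runs.

\begin{assumption}\label{a1}
  $X^\top WX/N\to\Delta_1$, a nonsingular matrix.
\end{assumption}
\begin{assumption}\label{a2}
  $\tr(W\Sigma)\to k>0$.
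\end{assumption}
\begin{assumption}\label{a3}
  $\tr\{(W\Sigma)^2\}\to K>0$.
\end{assumption}
\begin{assumption}\label{a4}
  $X^\top W\Sigma WX/N\to\Delta_2$, a nonsingular matrix.
\end{assumption}
\begin{assumption}\label{a5}
  Given $\mathcal F$, the vectors $\epsilon,\nu_1,\ldots,\nu_p$ are
  independent $\mathcal N(0,\Sigma)$.
\end{assumption}

\begin{theorem}\label{thm:normal}
  Under Assumptions~\ref{a1}--\ref{a5}, the minimizer
  in~\eqref{eq:gtls} exists and is unique with probability tending to
  one, and $\hat\beta\to\beta_0$. Let $\ell_1$ be the largest eigenvalue
  of $W\Sigma$. Then
  \begin{equation}\label{eq:clt}
    \sqrt N(\hat\beta-\beta_0)\toD\mathcal N(0,\Xi), \qquad
    \Xi = s\,\Delta_1^{-1}(\Delta_2+KG^{-1})\Delta_1^{-1},
  \end{equation}
  if and only if $\ell_1/\sqrt N\to0$.
\end{theorem}

The proof is in Section~\ref{app:normal}.

\begin{remark}
  The condition on $\ell_1$ is automatic when $\|W\|$ and $\|\Sigma\|$
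  are bounded, as in the shrinkage framework of \citet{LCYZ}. Their
  Theorem~2 does not list it, and the five assumptions do not imply it.
  For example, take $p=1$, $W=I$, $\Sigma=\diag(\sqrt N,1,\ldots,1)$ and
  $X=(0,1,\ldots,1)^\top$. The assumptions hold with
  $\Delta_1=\Delta_2=k=1$ and $K=2$, but $\ell_1=\sqrt N$. Since the
  condition is necessary, Theorem~\ref{thm:normal} covers every case in
  which the conclusion of their Theorem~2 is true.
\end{remark}

The next result is a corrected form of~\eqref{eq:claim}. Its proof is in
Section~\ref{app:compare}.

\begin{theorem}\label{thm:compare}
  Suppose that Conditions~S and~I and Assumption~\ref{a5} hold. Then
  every regular estimator $\hat\Sigma$ satisfies
  Assumptions~\ref{a1}--\ref{a4} and~\eqref{eq:clt}. With $\eta=\eta(w)$
  and $q$ the smallest eigenvalue of $Q$,
  \begin{equation}\label{eq:gap}
    \Xi(\hat\Sigma)-\Xi(\MV)\succeq
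    s\,\eta\Big(\eta-\frac{2t_+\sqrt{L_*}}{q}\Big)Q^{-1}.
  \end{equation}
  Consequently:
  \begin{enumerate}
  \item[(a)] $\Xi(\MV)\preceq\Xi(\hat\Sigma)$ if $\eta=0$ or
    $q\ge2t_+\sqrt{L_*}/\eta$;
  \item[(b)] $(1-t_+^2/q^2)\,\Xi(\MV)\preceq\Xi(\hat\Sigma)$ in all
    cases.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Let $q^\circ$ be the value of $q$ before the fingerprints are
  rescaled. Then $q\ge q^\circ\min_in_i$, whereas $\eta$, $L_*$ and
  $t_+$ do not depend on the $n_i$. So for fixed $H$, $c$, $t_+$ and
  $q^\circ$, part~(a) with $\hat\Sigma=\LS$ gives~\eqref{eq:claim} for
  all sufficiently large ensembles and all $\beta_0$. This is the regime
  that the sketch of \citet{LCYZ} addresses. The Loewner order is
  preserved on returning to the original units.
\end{remark}

\section{A Counterexample}
\label{sec:counter}

The threshold in Theorem~\ref{thm:compare}(a) depends on $\eta$, and
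this dependence cannot be removed. Let $H$ be the mixture with mass
$0.999$ on the symmetric triangular density on $[1,2]$ and mass $0.001$
on the symmetric triangular density on $[1000,1001]$. Let $\Sigma$ be
diagonal, with the $i/(N+1)$ quantiles of $H$ as its entries. Take
Gaussian control runs and errors, and let $X$ have independent
$\mathcal N(0,Q)$ rows, independent of both.

\begin{theorem}\label{thm:counter}
  In this model, for every $p$, every $\beta_0$ and every positive
  definite $Q$, there is $c_0>0$ with the following property. If
  $0<c<c_0$, then both $\MV$ and $\LS$ satisfy
  Assumptions~\ref{a1}--\ref{a5} and~\eqref{eq:clt}, and
  $\Xi(\MV)-\Xi(\LS)$ is positive definite. In particular,
  \eqref{eq:claim} is false.
\end{theorem}

The proof is in Section~\ref{app:counter}. For small $c$, the two
weights differ by $O(c)$. The GLS part of $\Xi$ is stationary at $\MV$,
so $\MV$ gains only $O(c^2)$ there. The part due to measurement error is
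not stationary, and there $\MV$ loses an amount of order $c$.

\section{Discussion}
\label{sec:disc}

The normal limit for GTLS is elementary under Gaussian errors, because
the score is a linear form in one Gaussian vector with coefficients
independent of that vector. For other error laws the two parts are only
uncorrelated, and our proof does not apply.

The counterexample does not conflict with the gains that \citet{LCYZ}
found in simulations. For isotropic fingerprints,
Theorem~\ref{thm:compare}(b) shows that the relative loss from using
$\MV$ is at most of order $(\min_in_i)^{-2}$. The counterexample does
show that the GLS and GTLS criteria can rank two weights differently at
any signal strength, which supports minimizing an estimate of $\Tr\Xi$
directly, as in \citet{LL25, LL26a}. Our example has small $c$. We have
not determined whether the reversal occurs for $c>1$.

\appendix
\bigskip
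\begin{center}{\Large Supplementary Materials}\end{center}

\section{Justification in the GLS Case}
\label{app:gls}

\begin{proof}[Proof of Proposition~\ref{prop:gls}]
  Let $\varphi$ be bounded and continuous, and let $C$ be symmetric with
  $\tr[\{C-\varphi(S)\}^2]\to0$. By~\eqref{eq:lp}, the bound
  $\|\Sigma\|\le t_+$ and the Cauchy--Schwarz inequality,
  \begin{equation}\label{eq:traces}
    \tr C\to\int\varphi\,dF, \qquad
    \tr(C\Sigma)\to\int\varphi\,\delta\,dF, \qquad
    \tr(C\Sigma C)\to\int\varphi^2\delta\,dF.
  \end{equation}
  Taking $C=W$ gives the limit in~\eqref{eq:square}. Expanding the
  square gives $\eta(w)^2=L(w)-2L_*+L_*$. Under Condition~I,
  \begin{equation}\label{eq:Deltas}
    \Delta_1=Q\int w\,dF, \qquad \Delta_2=Q\int w^2\delta\,dF,
  \end{equation}
  so $N\mathbb V\to\Delta_1^{-1}\Delta_2\Delta_1^{-1}=L(w)Q^{-1}$.
\end{proof}

We also record the limit of $\LS$. Let $\mu$ and $\sigma^2$ be the mean
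and variance of $H$. Then $\tr S\to\mu$, and the denominator
in~\eqref{eq:ls} tends to $\sigma^2+c\mu^2$, the variance of $F$. The
numerator equals $(n^2N)^{-1}\sum_j(Z_j^\top Z_j)^2-\tr(S^2)/n$, which
tends to $c\mu^2$. Hence $\hat\alpha\to\alpha=c\mu^2/(\sigma^2+c\mu^2)$.
Since $\|S\|=O_p(1)$, the estimator $\LS$ is regular with
$w_{\mathrm{LS}}(\lambda)=\{(1-\alpha)\lambda+\alpha\mu\}^{-1}$. If
$\sigma^2>0$, then
\begin{equation}\label{eq:rho}
  w_{\mathrm{LS}}(\lambda)\propto(\lambda+\rho)^{-1}, \qquad
  \rho=c\mu^3/\sigma^2 .
\end{equation}

\section{Justification in the GTLS Case}

\subsection{Proof of Theorem~\ref{thm:normal}}
\label{app:normal}

Put $A=(\tilde X,Y)$, $B=(I_p,\beta_0)$ and
$v=(-\beta_0^\top,1)^\top$. Then $A=XB+E$, where, given $\mathcal F$,
the columns of $E$ are independent $\mathcal N(0,\Sigma)$. Also $Bv=0$,
$BB^\top=G$ and $v^\top v=s$.

\begin{lemma}\label{lem:quad}
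  Let $C\succeq0$ be $\mathcal F$-measurable. If $X^\top CX/N\to\Delta$,
  $\tr(C\Sigma)\to a$ and $e_N=\Tr\{(C\Sigma)^2\}/N^2\to0$, then
  $A^\top CA/N\to B^\top\Delta B+aI_{p+1}$.
\end{lemma}

\begin{proof}
  Condition on $\mathcal F$. The matrix $E^\top CE/N$ has mean
  $\tr(C\Sigma)I_{p+1}$ and entries of variance at most $2e_N$. The
  entries in row $i$ of $X^\top CE/N$ have mean zero and variance
  $X_i^\top C\Sigma CX_i/N^2\le\sqrt{e_N}\,X_i^\top CX_i/N$. Apply
  Chebyshev's inequality.
\end{proof}

Define
\[
  r=Av=Ev, \qquad T=AB^\top G^{-1}=X+EB^\top G^{-1}.
\]
Because $Bv=0$, the Gaussian arrays $r$ and $T$ are uncorrelated given
$\mathcal F$. Hence $r\sim\mathcal N(0,s\Sigma)$ independently of
$(\mathcal F,T)$.

\paragraph{The identity.}
Let $M=A^\top WA/N$, with smallest eigenvalue $\theta$, and let
$J=(I_p,0)^\top$. Lemma~\ref{lem:quad} with $C=W$ gives
$M\to B^\top\Delta_1B+kI_{p+1}$. The matrix $B^\top\Delta_1B$ is
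positive semidefinite and singular, so $\theta\to k$. As $BJ=I_p$,
\[
  \hat\Delta:=G^{-1}B(M-\theta I)J\to\Delta_1 .
\]
The objective in~\eqref{eq:gtls} is $N$ times the Rayleigh quotient of
$M$ at $(-\beta^\top,1)^\top$. Write any eigenvector for $\theta$ as
$x=tv-Jh$, where $t$ is its last coordinate. Multiplying
$(M-\theta I)x=0$ by $G^{-1}B$ and using $Bv=0$ gives
\[
  \hat\Delta h=t\,G^{-1}BMv=t\,T^\top Wr/N .
\]
With probability tending to one, $\hat\Delta$ is invertible. Then $t=0$
would force $x=0$, so we may take $t=1$, and $h$ is uniquely determined.
Thus~\eqref{eq:gtls} has the unique minimizer $\hat\beta=\beta_0+h$, and
\begin{equation}\label{eq:exact}
  \hat\Delta\,\sqrt N(\hat\beta-\beta_0)=\xi:=T^\top Wr/\sqrt N .
\end{equation}
Consistency follows from $G^{-1}BMv\to kG^{-1}Bv=0$.

\paragraph{The limit.}
Given $(\mathcal F,T)$, the vector $\xi$ is exactly $\mathcal N(0,sV)$
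with $V=T^\top W\Sigma WT/N$. Therefore
\begin{equation}\label{eq:cf}
  \mathbb E\exp(iu^\top\xi)=\mathbb E\exp(-s\,u^\top Vu/2),
  \qquad u\in\mathbb R^p.
\end{equation}
If $\ell_1/\sqrt N\to0$, then
$\Tr\{(W\Sigma)^4\}\le\ell_1^2\Tr\{(W\Sigma)^2\}=o_p(N^2)$. So
Lemma~\ref{lem:quad} applies to $C=W\Sigma W$ and gives
\[
  V\to G^{-1}B(B^\top\Delta_2B+KI_{p+1})B^\top G^{-1}=\Delta_2+KG^{-1}.
\]
Bounded convergence in~\eqref{eq:cf} and Slutsky's theorem
in~\eqref{eq:exact} prove~\eqref{eq:clt}.

\paragraph{Necessity of the condition.}
Suppose that~\eqref{eq:clt} holds. By~\eqref{eq:exact}
and~\eqref{eq:cf}, the Laplace transform of $V_{11}$ converges to that
of a constant $v_0$, so $V_{11}\to v_0$. Let
$\ell_1\ge\cdots\ge\ell_N$ be the eigenvalues of
$\Sigma^{1/2}W\Sigma^{1/2}$ and let $\gamma^2=(G^{-1})_{11}$.
Diagonalizing that matrix gives
\[
  V_{11}=N^{-1}\sum_i\gamma^2\ell_i^2(a_i+g_i)^2,
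\]
where the $a_i$ are $\mathcal F$-measurable and, given $\mathcal F$, the
$g_i$ are independent standard normal. The set of real numbers whose
squares lie in an interval of length $2\varepsilon$ has measure at most
$2\sqrt{2\varepsilon}$. Conditioning on $g_2,\ldots,g_N$ therefore gives
$\mathbb P(|V_{11}-v_0|\le\varepsilon\mid\mathcal F)
\le2\sqrt{\varepsilon N}/(\gamma\ell_1)$. Hence, for every
$\varepsilon>0$,
\[
  \mathbb P\big(\ell_1\ge4\sqrt{\varepsilon N}/\gamma\big)
  \le2\,\mathbb P(|V_{11}-v_0|>\varepsilon)\to0. \qquad\square
\]

\subsection{Proof of Theorem~\ref{thm:compare}}
\label{app:compare}

The matrix $\Omega=\Sigma^{-1/2}S\Sigma^{-1/2}$ is white Wishart, so it
is orthogonally invariant and almost surely bounded in norm. It is
therefore almost surely asymptotically free from $\Sigma$ \citep{CS06}.
We use two consequences. The normalized trace of every polynomial in
$\Sigma^{1/2}$ and $\Omega$ converges to a constant, and
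$\tr\{\varphi(\Sigma)\psi(\Omega)\}
-\tr\varphi(\Sigma)\,\tr\psi(\Omega)\to0$ for polynomials
$\varphi,\psi$.

Approximating $w$ uniformly by polynomials shows that the limit $K$
exists for a regular estimator. By~\eqref{eq:traces},
$k=\int w\delta\,dF>0$, and $K\ge k^2$ by the Cauchy--Schwarz
inequality. Together with~\eqref{eq:Deltas} and
$\ell_1\le t_+\|W\|$, this verifies the hypotheses of
Theorem~\ref{thm:normal}. Writing $\kappa(w)=K/(\int w\,dF)^2$, we obtain
\begin{equation}\label{eq:split}
  \Xi=s\{L(w)\,Q^{-1}+\kappa(w)\,Q^{-1}G^{-1}Q^{-1}\}.
\end{equation}

Rescale $W$ and $W_*=\MV^{-1}$ so that their limiting weights integrate
to one; this does not change $\Xi$. Let $\kappa$ and $\kappa_*$ be the
corresponding values of $\kappa(w)$. On symmetric matrices,
$|C|=\{\tr(C\Sigma C\Sigma)\}^{1/2}$ is a norm, and
$|C|^2\le t_+\tr(C\Sigma C)$. Applying this bound
and~\eqref{eq:traces} to $C=W_*$ and to $C=W-W_*$ gives
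\[
  \sqrt{\kappa_*}\le\sqrt{t_+L_*}, \qquad
  |\sqrt\kappa-\sqrt{\kappa_*}|\le\sqrt{t_+}\,\eta .
\]
Thus
$\kappa-\kappa_*\ge2\sqrt{\kappa_*}(\sqrt\kappa-\sqrt{\kappa_*})
\ge-2t_+\sqrt{L_*}\,\eta$. Since $L(w)-L_*=\eta^2$ and
$0\preceq Q^{-1}G^{-1}Q^{-1}\preceq Q^{-1}/q$,
formula~\eqref{eq:split} gives~\eqref{eq:gap}, and (a) follows. For (b),
the right side of~\eqref{eq:gap} is at least $-(t_+/q)^2sL_*Q^{-1}$, and
$sL_*Q^{-1}\preceq\Xi(\MV)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:counter}}
\label{app:counter}

Conditions~S and~I hold with $t_-=1$, so Theorem~\ref{thm:compare}
supplies the assumptions, the normal limits and~\eqref{eq:split}. Let
$c\le1/4$. All implied constants below depend only on $H$. We compare
both estimators with $S$ itself.

\paragraph{The weight $S^{-1}$.}
The smallest eigenvalue of $\Omega$ tends to $(1-\sqrt c)^2\ge1/4$, and
$\tr\Omega^{-1}\to(1-c)^{-1}$, $\tr\Omega^{-2}\to(1-c)^{-3}$
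\citep{BS10}. So $F$ is supported in $[1/4,\infty)$, and $S$ is regular
with $w_0(\lambda)=1/\lambda$ on that set. Let
$\mu_{-1}=\int t^{-1}dH(t)\le1$. Freeness and polynomial approximation
give
\begin{gather*}
  \tr S^{-1}=\tr(\Sigma^{-1}\Omega^{-1})\to\frac{\mu_{-1}}{1-c}, \qquad
  \tr(S^{-1}\Sigma S^{-1})=\tr(\Sigma^{-1}\Omega^{-2})
  \to\frac{\mu_{-1}}{(1-c)^3},\\
  \tr\{(S^{-1}\Sigma)^2\}=\tr\Omega^{-2}\to\frac1{(1-c)^3}.
\end{gather*}
Hence
\begin{equation}\label{eq:zero}
  L_0:=L(w_0)=\frac1{(1-c)\mu_{-1}}\ge1, \qquad
  \kappa(w_0)=(1-c)L_0^2 .
\end{equation}

\paragraph{The three losses agree to first order.}
For $z$ in the upper half plane, let
$\omega=-1/\{-(1-c)/z+cm(z)\}$, which also lies in the upper half plane.
Equation~\eqref{eq:mp} becomes
\[
  zm(z)=\omega\int\frac{dH(t)}{t-\omega}.
\]
The right side is bounded uniformly in $\omega$. For $|\omega|\ge2002$
its modulus is at most $2$. For smaller $|\omega|$, put
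$x=\operatorname{Re}\omega$, integrate over $|t-x|\le3003$, and split
the density as $H'(x)+\{H'(t)-H'(x)\}$. The first part contributes at
most $\pi\max H'$ to the integral. The second has a bounded integrand
because $H'$ is Lipschitz on $\mathbb R$. By~\eqref{eq:delta},
$\delta(\lambda)=\lambda\{1+O(c)\}$ uniformly on the support of $F$.

Next, $\mu\le3$ and $\sigma^2\ge0.999\times0.001\times998^2>900$, so
$\rho\le0.03c$ in~\eqref{eq:rho}. On the support of $F$,
\begin{equation}\label{eq:sandwich}
  (1+0.12c)^{-1}\lambda^{-1}\le(\lambda+\rho)^{-1}\le\lambda^{-1}.
\end{equation}
Thus $\bar w_0$ and $\bar w_{\mathrm{LS}}$ are both of the form
$\{1+O(c)\}L_*/\delta$. By~\eqref{eq:square},
\begin{equation}\label{eq:second}
  L_0-L_*=O(c^2), \qquad L(w_{\mathrm{LS}})-L_*=O(c^2).
\end{equation}

\paragraph{The measurement error terms differ at first order.}
For $\MV$, scale the limiting weight to $1/\delta$. Then $k=1$, so
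$K\ge1$, while $\int w\,dF=1/L_*$. Therefore
\[
  \kappa_*\ge L_*^2=L_0^2-O(c^2).
\]
For $\LS$, the quantity $\tr\{(W\Sigma)^2\}$ is monotone in $W\succeq0$,
and $(S+\rho I)^{-1}\preceq S^{-1}$. With~\eqref{eq:zero}
and~\eqref{eq:sandwich}, this gives
\[
  \kappa(w_{\mathrm{LS}})\le(1+0.12c)^2(1-c)L_0^2\le(1-3c/4)L_0^2 .
\]
So $\kappa_*-\kappa(w_{\mathrm{LS}})\ge c/2$ for small $c$.
By~\eqref{eq:split} and~\eqref{eq:second},
\[
  \Xi(\MV)-\Xi(\LS)\succeq
  s\Big\{\frac c2\,Q^{-1}G^{-1}Q^{-1}-O(c^2)\,Q^{-1}\Big\},
\]
which is positive definite for all sufficiently small $c$.
\hfill$\square$

\begin{remark}
  The example does not depend on $X$ being random. By Fubini's theorem
  one can fix a value of $X$ for each $N$ so that
  Assumptions~\ref{a1} and~\ref{a4} hold for both estimators with the
  same limits. Nor does the optional isotonic step of \citet{LCYZ}
  restore~\eqref{eq:claim}. If $\delta$ is replaced by its isotonic
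  regression $\delta^\circ$ in $L^2(F)$, then
  $\int(\delta-\delta^\circ)\varphi(\delta^\circ)\,dF=0$ for bounded
  measurable $\varphi$. For $w=1/\delta^\circ$ this gives $k=1$ and
  $L(w)=1/\int w\,dF$. Hence $L(w)\ge L_*$ and $\kappa(w)\ge L_*^2$,
  which is all that the last step of the proof uses.
\end{remark}

\end{document}
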